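# A short proof of Stevens' theorem on the smoothing components of hyperelliptic cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stevens proved that the cone over a hyperelliptic curve of genus $g$ and degree $4g+4$ has $2^{2g+1}$ smoothing components, with one exception in genus 3. We give a short proof which computes no obstructions, no Gaussian maps and no equations. The components correspond to the square roots of two line bundles on the curve.

## 1. Introduction

Let $C$ be a smooth complex hyperelliptic curve of genus $g\ge2$, with double cover $\pi\colon C\to\mathbb P^1$, and put $h=\pi^*\mathcal O(1)$. A line bundle $L$ of degree $4g+4$ embeds $C$ in $\mathbb P^r$, where $r=3g+4$. Let $X\subset V=\mathbb C^{r+1}$ be the affine cone over $C$, and let $(B,0)$ be the base of the semiuniversal deformation of $(X,0)$. A *smoothing component* is an irreducible component of $B_{\rm red}$ over which the general fibre is smooth.

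**Theorem** (Stevens [S1, Theorem 3.7]). *Suppose that $L\not\cong K_C^4$ if $g=3$. Then $X$ has exactly $2^{2g+1}$ smoothing components.*

Our proof also shows that these components are smooth of dimension $3g$, as in [S1]. In the excluded case Stevens observed an additional component. Section 7 shows that there is exactly one, and that it is smooth of dimension 7.

**Previous work.** Stevens computes $T^1_X$ with Gaussian maps. He computes $T^2_X$ from explicit "rolling factors" equations for $X$ and for a hyperplane section, using a lemma of Behnke and Christophersen. This shows that the negative-weight part of $B$ is defined by $2g+1$ quadrics in $2g+2$ variables. He then constructs $2^{2g+1}$ ruled surfaces by elementary transformations and calculates their classes in $T^1_X$. To exclude other components he uses Tendian's results on the dimension of smoothing components [T] and the deformation theory of cones over rational normal curves.

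Stevens later gave general formulas for the base equations and applied them to hyperelliptic cones [S2]. Ciliberto and Dedieu [CD] classify the surfaces having $C$ as a hyperplane section, and show that in degree $4g+4$ a general pair $(C,L)$ has finitely many. I know of no earlier proof of the Theorem that avoids the equations of the base.

**What is new.** The new contribution is the proof, which rests on two observations.

1. The ruled surfaces containing $C$ as a bisection with normal bundle $L$ correspond bijectively to the solutions $M$ of
$$M^{2}\otimes h^{\,2g+2-\deg M}\cong L,\qquad \deg M\in\{0,1\}.\tag{1}$$
There are $2^{2g}$ solutions in each of the two degrees.
2. Each such surface gives a single smooth branch of the Hilbert scheme at the projective cone. This follows from the fact that $\pi$ is ramified (Lemma 3), and it replaces the obstruction calculus.

Several ingredients are borrowed. The passage to the Hilbert scheme and "sweeping out the cone" are due to Pinkham [P]. Lemma 1 is a classical adjunction argument in the style of Castelnuovo; compare [CD, §3]. The surfaces $\mathbb P(\pi_*M)$ with $\deg M$ even, and their relation to square roots, appear in [S1, §3], where they account for half of the components.

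**Results used.** We use textbook facts on surfaces, Picard varieties and base change, and the following three general results.

* **(A)** A line bundle of degree at least $3g+1$ embeds a curve of genus $g$ as a projectively normal curve whose ideal is generated by quadrics [M].
* **(B)** Let $X$ be the affine cone over a smooth projectively normal variety of positive dimension, and let $\overline X$ be its projective closure. If the graded pieces $T^1_X(\nu)$ vanish for all $\nu>0$, then the map from the germ of the Hilbert scheme at $\overline X$ to the semiuniversal base of $(X,0)$ is smooth [P, Theorem 5.1].
* **(C)** The hyperelliptic curves form a submanifold of dimension $2g-1$ in the Kuranishi space of $C$. The family over it is obtained by moving the branch points of $\pi$ [ACG, Chapter XI].

## 2. Passing to the Hilbert scheme

Use coordinates $z=(z_0,\dots,z_r)$ on $V$ and $(z:t)$ on $\mathbb P^{r+1}=V\cup\mathbb P^r$, so that $\mathbb P^r=\{t=0\}$. Let $\mathcal H$ be the Hilbert scheme of $\mathbb P^{r+1}$ and let $\overline X\in\mathcal H$ be the projective cone over $C$. Neighbourhoods and germs are analytic.

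Let $N$ be the normal bundle of $C$ in $\mathbb P^r$. Since $C$ is projectively normal, the standard description of $T^1$ of a cone [P] reads
$$T^1_X(\nu)=\operatorname{coker}\big(V\otimes H^0(L^{\nu+1})\to H^0(N\otimes L^\nu)\big).$$
By the Euler sequence, the kernel $\Sigma$ of the surjection $V\otimes L\to N$ is an extension of $T_C$ by $\mathcal O_C$. For $\nu>0$, both $L^\nu$ and $T_C\otimes L^\nu$ have degree greater than $2g-2$. Hence $H^1(\Sigma\otimes L^\nu)=0$, and so $T^1_X(\nu)=0$. By (B),
$$(\mathcal H,\overline X)\cong(B,0)\times(\mathbb C^m,0).$$

The value of $m$ matters only for the statements about dimension. It is the dimension of the kernel of the tangent map $\bigoplus_{\nu\le0}H^0(N\otimes L^\nu)\to T^1_X$. Since $h^0(\Sigma)=1$ and $h^0(\Sigma\otimes L^{-1})=0$, we get
$$m=\gamma+r+1,\qquad\text{where }\gamma=(r+1)^2-1.$$

The cone $\overline X$ is smooth away from its vertex. So a surface near $\overline X$ is smooth exactly when the corresponding fibre over $B$ is smooth. Let $Z\subset\mathcal H$ be the closure of the Zariski open set of smooth surfaces. Then **the smoothing components of $X$, multiplied by $\mathbb C^m$, are the irreducible components of the germ $(Z,\overline X)$.**

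We need some notation for nearby curves and surfaces. Write $0$ for the point $[C]$ of $\operatorname{Hilb}(\mathbb P^r)$. For $u$ near $0$, let $C_u$ be the corresponding curve, $L_u=\mathcal O_{C_u}(1)$ and $R_u=\bigoplus_nH^0(L_u^n)$. By (A),
$$R_u=\mathbb C[z]/(q_u),$$
where the tuple $q_u$ is a basis of the quadrics through $C_u$. We choose it holomorphically in $u$.

The coordinate ring $R_0[t]$ of $\overline X$ is Cohen–Macaulay of dimension 3. Thus $H^0(\mathcal O_{\overline X}(n))=R_0[t]_n$ and $H^1(\mathcal O_{\overline X}(n))=0$ for all $n$. By semicontinuity and base change, the following hold for $S\in\mathcal H$ near $\overline X$.

* We have $h^0(\mathcal O_S)=1$ and $h^1(\mathcal O_S)=0$.
* The surface $S$ meets $\mathbb P^r$ transversally in a curve $C_{\rho(S)}$, and $\rho$ is holomorphic.
* The quadrics through $S$ form a vector bundle as $S$ varies. Setting $t=0$ maps them isomorphically onto the quadrics through $C_{\rho(S)}$, because it does so for $S=\overline X$.

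So $q_{\rho(S)}$ lifts uniquely to a tuple of quadrics through $S$,
$$q_{\rho(S)}(z)+t\,a_S(z)+t^2b_S.\tag{2}$$
The tuple $a_S$ of linear forms depends holomorphically on $S$, and $a_{\overline X}=0$.

## 3. The smooth surfaces near the cone

**Lemma 1.** *Let $S$ be a smooth surface near $\overline X$, and let $D=S\cap\mathbb P^r$. Then one of the following holds.*

1. *$S$ is a $\mathbb P^1$-bundle over $\mathbb P^1$, and $D$ has degree 2 on the fibres.*
2. *$S\cong\mathbb P^2$ and $D$ is a plane quartic. In this case $g=3$ and $\mathcal O_D(1)\cong K_D^4$.*

*Proof.* We have $D^2=4g+4$, so $K_S\cdot D=-2g-6$ by adjunction. As $D$ is ample, all plurigenera of $S$ vanish. Also $h^1(\mathcal O_S)=0$, so $S$ is rational by Castelnuovo's criterion.

Since $H^1(K_S)=0$, the system $|K_S+D|$ cuts out on $D$ the complete canonical system, which has no base points. The base locus of $|K_S+D|$ therefore misses the ample curve $D$, and so is finite. Hence $K_S+D$ is nef, and
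$$0\le(K_S+D)^2=K_S^2-8.$$
A rational surface with $K_S^2\ge8$ is $\mathbb P^2$ or a Hirzebruch surface $\mathbb F_e$.

If $S=\mathbb P^2$ and $D$ has degree $\delta$, then $\delta^2=4g+4$ and $3\delta=2g+6$. As $g\geq 2$, this gives $\delta=4$ and $g=3$.

If $S=\mathbb F_e$, write $K_S+D=\alpha E+\beta f$, where $f$ is a fibre and $E$ is a section with $E^2=-e$. Nefness gives $\alpha\ge0$ and $\beta\ge\alpha e$, and $K_S^2=8$ gives $\alpha(2\beta-\alpha e)=0$. So either $\alpha=0$, or $e=\beta=0$. In the second case we exchange the two rulings. Then $(K_S+D)\cdot f=0$, that is, $D\cdot f=2$. ∎

## 4. Counting ruled surfaces

A *ruled model* of $C$ is a $\mathbb P^1$-bundle $p\colon S\to\mathbb P^1$ together with an embedding $C\subset S$ such that $p|_C=\pi$. Two models are *isomorphic* if there is an isomorphism of the surfaces that is the identity on $C$.

For a line bundle $M$ on $C$, let $S_M=\mathbb P(\pi_*M)$ be the bundle of rank one quotients. The evaluation map $\pi^*\pi_*M\to M$ defines a map $C\to S_M$ with $\mathcal O(1)|_C=M$. Locally over $\mathbb P^1$ we can trivialise $M$ and write $C$ as $y^2=\varphi(x)$. The map is then $(x,y)\mapsto(x,(1:y))$, which is an embedding. So $S_M$ is a ruled model.

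**Lemma 2.**

1. *Every ruled model is isomorphic to $S_M$ for exactly one $M$ of degree 0 or 1.*
2. *The normal bundle of $C$ in $S_M$ is $M^2\otimes h^{\,2g+2-\deg M}$.*
3. *If this normal bundle is not $h^{2g+2}$, then $C$ is ample on $S_M$.*

*Proof.* Let $S$ be a ruled model with fibre class $f$. The class $K_S+C$ has degree 0 on $f$, so it is a multiple of $f$. It has degree $2g-2$ on $C$, so
$$K_S+C=(g-1)f.\tag{3}$$
In particular the pair $(S,C)$ determines $f$.

(1) The line bundles of degree 1 on $f$ differ by multiples of $f$, and $C\cdot f=2$. So exactly one of them, say $\xi$, has degree 0 or 1 on $C$. Thus $M=\xi|_C$ is an invariant of the model, and for the model $S_M$ this invariant is $M$. Since $\xi(-C)$ has degree $-1$ on the fibres, restriction gives $p_*\xi\cong\pi_*M$. Hence $S=\mathbb P(p_*\xi)\cong S_M$, compatibly with the embeddings of $C$.

(2) By Riemann–Roch, $\deg\pi_*M=\deg M-g-1$. Therefore $K_S=-2\xi+(\deg M-g-3)f$. Equation (3) now gives $C=2\xi+(2g+2-\deg M)f$. Restrict this to $C$.

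(3) The curve $C$ is irreducible and $C^2>0$. If it is not ample, Nakai's criterion gives an irreducible curve $E$ disjoint from $C$. By the Hodge index theorem $E^2<0$, so $E$ is the negative section. Then $\xi=\mathcal O_S(E)$ and $M=\mathcal O_C$, so the normal bundle is $h^{2g+2}$. ∎

So the ruled models with normal bundle $L$ correspond to the $2^{2g+1}$ solutions of equation (1).

## 5. Sweeping out the cone

Let $W\subset\operatorname{Hilb}(\mathbb P^r)$ be a small submanifold through $0$. Suppose we are given tuples of quadrics
$$F_u(z,t)=q_u(z)+t\,\ell_u(z)+t^2c_u,$$
holomorphic in $u\in W$, such that $t$ is a non-zero-divisor in $A_u=\mathbb C[z,t]/(F_u)$. The surface $Y_u=\operatorname{Proj}A_u$ has $C_u$ as a hyperplane section, so it is smooth along $C_u$. For $(\lambda,v)\in\mathbb C\times V$ put
$$\Phi(u,\lambda,v)=\{F_u(z-tv,\lambda t)=0\}\subset\mathbb P^{r+1}.$$

For $\lambda\ne0$ this is the image of $Y_u$ under the map $z\mapsto\lambda z+v$ of $V$. These maps are exactly the projective transformations that fix $\mathbb P^r$ pointwise. For $\lambda=0$ it is the cone over $C_u$ with vertex $v$.

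All these schemes have the Hilbert polynomial of $\overline X$, and the parameter space is reduced. So they form a flat family, and we obtain a holomorphic map
$$\Phi\colon W\times\mathbb C\times V\to\mathcal H,\qquad\Phi(0,0,0)=\overline X.$$

**Lemma 3.** *Suppose that $d\pi\colon T_C\to\pi^*T_{\mathbb P^1}$ extends to a surjection $T_{Y_0}|_C\to\pi^*T_{\mathbb P^1}$. Then $\Phi$ is an immersion at the origin, and $\Phi(u,\lambda,v)\to\overline X$ implies $(u,\lambda,v)\to(0,0,0)$. Consequently the germ at $\overline X$ of the whole image of $\Phi$ is a manifold of dimension $\dim W+r+2$.*

*Proof.* The coefficient of $t$ in $F_u(z-tv,\lambda t)$ is
$$\Lambda_u(\lambda,v)=\lambda\ell_u-\partial_vq_u,$$
where $\partial_v$ is the derivative in the direction $v$. This is linear in $(\lambda,v)$. We claim that $\Lambda_0$ is injective. Suppose that $\lambda\ell_0=\partial_vq_0$.

If $\lambda=0$, then $X$ is invariant under translation by $v$. The vertex is the only singular point of $X$, so $v=0$.

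Suppose that $\lambda\ne0$. The tangent plane of $Y_0$ at a point $(z:0)\in C$ is
$$\{(w:\tau)\ :\ \partial_wq_0(z)+\tau\ell_0(z)=0\}.$$
All these planes contain the point $(-v:\lambda)$, which is not in $\mathbb P^r$. The lines joining this point to the points of $C$ therefore split the normal sequence of $C$ in $Y_0$:
$$T_{Y_0}|_C\cong T_C\oplus L.$$
The given surjection vanishes on the summand $L$, because $\deg L>4=\deg\pi^*T_{\mathbb P^1}$. So $d\pi$ is surjective. This is impossible, since $\pi$ is ramified. The claim follows.

By the uniqueness in (2), whenever $S=\Phi(u,\lambda,v)$ is near $\overline X$ we have
$$(\rho(S),a_S)=(u,\Lambda_u(\lambda,v)).$$
The right side is an immersion at the origin, so $\Phi$ is one too. If $S\to\overline X$, then $u\to0$ and $\Lambda_u(\lambda,v)\to0$. Since $\Lambda_0$ is injective, there is an $\varepsilon>0$ with $\|\Lambda_u(\lambda,v)\|\ge\varepsilon\|(\lambda,v)\|$ for all $(\lambda,v)$ and all $u$ near $0$. Hence $(\lambda,v)\to0$. ∎

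## 6. Proof of the Theorem

Let $U\subset\operatorname{Hilb}(\mathbb P^r)$ be the set of hyperelliptic curves near $C$. Since $H^1(L)=0$, deforming $C\subset\mathbb P^r$ amounts to deforming freely the curve, the line bundle, and a basis of its sections up to scale. By (C), $U$ is therefore a manifold of dimension $(2g-1)+g+\gamma$, and the subset
$$U^\circ=\{u\in U: L_u\not\cong h_u^{2g+2}\}$$
is dense. We take $U$ to be a small ball.

Squaring is an unramified covering of relative Picard varieties. So the solutions of equation (1) for $(C_u,L_u)$ form $2^{2g+1}$ holomorphic families $M_j(u)$, pairwise distinct for each $u\in U$.

**Construction of the branches.** Fix $j$ and let $S=S_{M_j(u)}$. By Lemma 2, $\mathcal O_S(C_u)$ restricts to $L_u$ on $C_u$. Since $H^1(\mathcal O_S)=0$, the coordinates $z_i$ lift to sections of $\mathcal O_S(C_u)$. Let $t$ be the section defining $C_u$, and put
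$$A_u=\bigoplus_{n\ge0}H^0(S,\mathcal O_S(nC_u)).$$

The ring $A_u/tA_u$ embeds in $R_u$ and contains the generators $z_i$, so it equals $R_u$. Hence $z$ and $t$ generate $A_u$. As $t$ is a non-zero-divisor, the relations are generated by lifts $F_u$ of $q_u$. The dimensions of the graded pieces of $A_u$ do not depend on $u$. By Grauert's base change theorem, the identification with $L_u$, the lifts of the $z_i$, and hence $F_u$, can be chosen holomorphically in $u$.

We are now in the situation of Section 5, with $W=U$. The morphism $(z:t)\colon S\to Y_u$ is an isomorphism on tangent spaces along $C_u$, because $z$ embeds $C_u$ and $t$ vanishes simply on it. So the differential of the ruling of $S$ is a surjection as required in Lemma 3. We obtain a map $\Phi_j$ whose image, near $\overline X$, is a manifold germ $Z_j$ of dimension
$$(3g-1+\gamma)+r+2=3g+m.$$

**Each $Z_j$ lies in $Z$.** For $u\in U^\circ$ the curve $C_u$ is ample on $S$ by Lemma 2, so $S\cong\operatorname{Proj}A_u=Y_u$. Thus for $u\in U^\circ$ and $\lambda\ne0$ the surface $\Phi_j(u,\lambda,v)$ is smooth. Together with its curve $C_u$, it is isomorphic to the model $S_{M_j(u)}$. These points are dense in $Z_j$.

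**The $Z_j$ are distinct.** Suppose that such a point $\Phi_j(u,\lambda,v)$ equals $\Phi_i(u',\lambda',v')$. Intersecting with $\mathbb P^r$ gives $u'=u$, and smoothness gives $\lambda'\ne0$. So the models $S_{M_i(u)}$ and $S_{M_j(u)}$ are isomorphic. By Lemma 2, $i=j$.

**The $Z_j$ cover $Z$ near $\overline X$.** Let $S$ be a smooth surface near $\overline X$, and put $u=\rho(S)$. If $g=3$, the hypothesis $L\not\cong K_C^4$ persists for nearby curves. So the second case of Lemma 1 does not occur. Hence $u\in U$, and $S$ is a ruled model of $C_u$ with normal bundle $L_u$. By Lemma 2 it is isomorphic to $S_{M_j(u)}$ for some $j$.

The embedding of $S$ in $\mathbb P^{r+1}$ is given by sections $z_i',t'$ of $\mathcal O_S(C_u)$, where $t'$ defines $C_u$. After a common rescaling, $z_i'$ restricts to $z_i$ on $C_u$. So $t'$ is a nonzero constant multiple of $t$, and each $z_i'-z_i$ is a constant multiple of $t$. This says that $S=\Phi_j(u,\lambda,v)$ for some $\lambda\neq0$ and some $v$. By Lemma 3, $S$ lies in $Z_j$.

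Thus $(Z,\overline X)$ is the union of $2^{2g+1}$ distinct manifold germs, all of dimension $3g+m$. These are its irreducible components. By Section 2, $X$ has exactly $2^{2g+1}$ smoothing components, and each is smooth of dimension $3g$. ∎

## 7. The exceptional case

This section is not needed for the Theorem.

**Proposition.** *If $g=3$ and $L\cong K_C^4$, then $X$ has exactly $2^7+1$ smoothing components. The additional one is smooth of dimension 7.*

*Proof.* Section 6 still gives $2^7$ distinct germs $Z_j\subset Z$. They contain all smooth surfaces near $\overline X$ except those isomorphic to $\mathbb P^2$.

Let $W$ be the manifold of curves near $C$ with $L_u\cong K_{C_u}^4$. It has dimension $6+\gamma$. The canonical ring of $C$ is
$$\mathbb C[x_0,x_1,x_2,y]/(Q(x),\,y^2-G(x)),$$
where $\deg x_i=1$, $\deg y=2$, $Q$ is a nondegenerate quadratic form and $G$ is a quartic. The canonical rings of the $C_u$ form a flat family, so the generators and relations lift. Write the lifted relations as $Q_u(x)-s(u)y$ and $P_u(x,y)$, with $s(0)=0$. The curve $C_u$ is non-hyperelliptic exactly when $s(u)\ne0$, and this holds on a dense subset of $W$.

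Let $A_u$ be the fourth Veronese subring of the domain $\mathbb C[x,y]/(Q_u-s(u)y)$, and put $t=P_u$. Then $A_u/tA_u=R_u$, so as in Section 6 we are in the situation of Section 5. The surface $Y_0=\{Q=0\}\subset\mathbb P(1,1,1,2)$ is a cone over a conic. Its projection to the conic extends $\pi$ and is a submersion along $C$. Lemma 3 gives a manifold germ $Z'$ of dimension $7+m$.

For $s(u)\ne0$, the surface $Y_u$ is the plane of the canonical quartic $C_u$, embedded by $\mathcal O(4)$. So $Z'\subset Z$. By the covering argument of Section 6, $Z'$ contains every surface near $\overline X$ that is isomorphic to $\mathbb P^2$. It lies in no $Z_j$, because its general member meets $\mathbb P^r$ in a non-hyperelliptic curve. It contains no $Z_j$, because $7<9$. ∎
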